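\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{\underline X}
\newcommand{\U}{\underline U}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\x}{\mathbf x}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
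\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\ZZ}{Zer}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title[Irreducible components in arbitrary codimension]
{On irreducible components of real exponential sets of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a polynomial of degree $d$ in $2n$ variables over a field of real algebraic numbers, and let
$$V:=\{\x\in\R^n \mid P(x_1,\ldots,x_n,e^{x_1},\ldots,e^{x_n})=0\}.$$
Riener and Vorobjov showed, under Schanuel's conjecture, that if $V$ is a reducible hypersurface and the zero set of $P$ is irreducible, then the components of $V$ of codimension 1 are rational hyperplanes. We extend this theorem to all codimensions and to arbitrary $P$, and we count the components. Unconditionally, $O(d^{2rn/(n+1)})$ components are rational subspaces of codimension $r$. Under Schanuel's conjecture, all but $d^r$ components of generic codimension $r$ lie in rational hyperplanes, and $V$ has $O(d^{2n-1})$ components altogether. The three exponents are optimal (the first one for $r<n$). In particular, the bound $(cd)^n$ conjectured by Riener and Vorobjov fails for every $n\ge2$.
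\end{abstract}

\maketitle

\section{Introduction}

This paper deals with two questions about the real zero set of a polynomial in variables and their exponentials: what its irreducible components look like, and how many of them there can be. Both were raised by Riener and Vorobjov \cite{RV}, whose notation we keep.

Let $\K$ be a subfield of the field $\R_{alg}$ of real algebraic numbers, and let $\X=(X_1,\ldots,X_n)$, $\U=(U_1,\ldots,U_n)$. A polynomial $P\in\K[\X,\U]$ has a real zero set $\ZZ(P)\subset\R^{2n}$ and defines the function $E(P):=P(\X,e^{\X})$. The zero sets $\ZZ(E(P))\subset\R^n$ are called \emph{exponential sets}. They are the closed sets of a Noetherian topology, and a \emph{component} of an exponential set means an irreducible component in this topology. A \emph{rational subspace} is a linear subspace of $\R^n$ defined over $\Q$, so rational hyperplanes pass through the origin. Constants in $O(\cdot)$ depend only on the number of variables.

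The main theorem of \cite{RV} assumes Schanuel's conjecture, that $\ZZ(P)$ is irreducible, and that $V=\ZZ(E(P))$ has dimension $n-1$. It concludes that either $V$ is irreducible, or its $(n-1)$-dimensional components are rational hyperplanes. In \cite[Section~6]{RV} the authors conjecture an analogue in higher codimension, and a bound $(cd)^n$ on the number of all components, where $d=\deg P$.

The \emph{rank} of an irreducible exponential set $T$ is the maximal rank, over the points of $T$, of the Jacobian matrix of the functions $E(Q)$ vanishing on $T$. It is the codimension of $T$ at a generic point (Lemma~\ref{le:generic}). Our main result is the following.

\begin{theorem}\label{thm:main}
Let $P\in\K[\X,\U]$ have degree $d\ge1$, let $V=\ZZ(E(P))$, and let $1\le r\le n$.
\begin{enumerate}[(i)]
\item Assume Schanuel's conjecture if $r>1$. Every component of $V$ of rank $r$, with at most $d^r$ exceptions, lies in a rational hyperplane. If $\ZZ(P)$ is irreducible of dimension at most $2n-r$, then either $V$ is irreducible or there are no exceptions.
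\item The number of components of $V$ which are rational subspaces of codimension $r$ is $O(d^{2rn/(n+1)})$.
\item Assume Schanuel's conjecture. Then $V$ has $O(d^{n+r-1})$ components of rank $r$, and hence $O(d^{2n-1})$ components altogether.
\end{enumerate}
Unconditionally, and for every $n$, the orders $d^r$, $d^{2rn/(n+1)}$ (for $r<n$) and $d^{2n-1}$ are attained by polynomials over $\Q$.
\end{theorem}

In the setting of \cite{RV} we get the following statement.

\begin{corollary}\label{cor:hyp}
Let $\ZZ(P)$ be irreducible and $\dim V=n-1$. Then, unconditionally, either $V$ is irreducible, or its $(n-1)$-dimensional components are $O(d^{2n/(n+1)})$ rational hyperplanes. This order is attained for every $n\ge2$.
\end{corollary}

For comparison, the list of possible hyperplanes in \cite{RV} may have order $d^n$ members.

A proof of Schanuel's conjecture was announced by OpenAI in December 2026 (see \cite[Remark~1]{Lawton}). It would make both the theorem of \cite{RV} and all of Theorem~\ref{thm:main} unconditional. As it has not yet been refereed, we keep the conjecture as a hypothesis. It enters the proof only through Theorem~\ref{th:dim}, where it is combined with Ax's theorem \cite{Ax} in a way familiar from the work of Kirby and Zilber \cite{KZ}. Most of our work goes into the counting. Khovanskii's theory \cite{few} bounds the number of \emph{connected} components of $V$ by $O(d^{2n})$. To gain a factor $d$ for irreducible components, we apply his method in a quotient of an algebraic variety.

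The first two examples below settle two of the three lower bounds. The third explains why we use rank rather than dimension.

\begin{example}\label{ex:primes}
Let $\Pi_1,\ldots,\Pi_r$ be disjoint sets of $t$ primes each, and let $P:=\sum_{i\le r}\prod_{p\in\Pi_i}(U_i-p)^2$. Then $d=2t$, and the components of $V$ are $t^r$ affine subspaces of codimension $r$. None lies in a rational hyperplane.
\end{example}

\begin{example}\label{ex:many}
The points $(v_2,\ldots,v_n,\alpha,\alpha^{v_2},\ldots,\alpha^{v_n})$, with integers $v_i\ge1$ and $\alpha\ge2$, are Zariski dense in $\C^{2n-1}$. Indeed, for suitable $v_i$ a given non-zero polynomial becomes a non-zero polynomial in $\alpha$. So we can pick $\nu=\binom{t+2n-1}{2n-1}$ of these points for which interpolation in degree $t$ is uniquely solvable. If $\ell_p$ are the Lagrange polynomials, then $\sum_p\ell_p=1$, and the chosen points $p$ are exactly the common zeros of the polynomials $\ell_p(\z)(z_j-p_j)$.

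Substitute $\z=(X_2/X_1,\ldots,X_n/X_1,\U)$ in these polynomials, multiply them by $X_1^{t+1}$, and let $P$ be the sum of their squares. Then $d\le4t+4$, and $V\setminus\ZZ(X_1)$ consists of $\nu$ points $(1,v_2,\ldots,v_n)\log\alpha$. Each is an exponential set by itself, because its exponentials are integers. Hence each is a component. Thus the bound $(cd)^n$ is false for $n\ge2$.
\end{example}

\begin{example}\label{ex:rank}
Assume Schanuel's conjecture, let $n=3$ and
$$P:=(X_2-X_1X_3)^2+\big((U_1-1-2X_1)^2+U_3(U_2-1-X_1)^2(U_2-2)^2\big)^2.$$
The set $\ZZ(P)$ is irreducible of dimension 4. Let $a\ne0$ satisfy $e^a=1+2a$, and put $b=\log(1+a)$. Then $V$ consists of the $X_3$-axis $L$, the point $p=(a,b,b/a)$ and the point $(a,\log2,(\log2)/a)$.

Since $a$ is transcendental, $1+2a$ and $1+a$ are multiplicatively independent. By Schanuel's conjecture, $a$ and $b$ are then algebraically independent. So the coordinates of $p$ are linearly independent over $\Q$, and by the conjecture again $(p,e^p)$ is a generic point of the threefold $X_2=X_1X_3$, $U_1=1+2X_1$, $U_2=1+X_1$. The closure of $p$ is therefore $T=L\cup\{p\}$. This is a component of dimension 1 and rank 3 which differs from $V$ and lies in no rational hyperplane.

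Consequently the first conjecture in \cite[Section~6]{RV} is false as it stands. By Theorem~\ref{thm:main}(i) it becomes true when the dimension of a component is measured at a generic point. The set $T$ also has a singular locus of larger dimension than its regular locus, contrary to \cite[Lemma~2.16]{RV}. We use neither that lemma nor its consequences.
\end{example}

\section{Generic points}

In this section we compute the dimension of the algebraic variety attached to an irreducible exponential set.

Put $\gamma(\x):=(\x,e^{\x})$. For $T\subset\R^n$ let $I(T)\subset\K[\X,\U]$ be the ideal of $\gamma(T)$, let $Y_T\subset\C^{2n}$ be its complex zero set, and let $L_T$ be the smallest rational subspace containing $T$. An exponential set $T$ equals $\gamma^{-1}(Y_T)$, and is irreducible exactly when $I(T)$ is prime. A point $\x\in T$ is \emph{generic} if $I(\{\x\})=I(T)$.

We identify subvarieties of $\C^n\times(\C^*)^n$ with their closures in $\C^{2n}$. A rational subspace $L$, with complexification $L_\C$, defines the torus $H_L:=\exp(L_\C)$ and the variety $G_L:=L_\C\times H_L$. The set $\gamma(L)$ is Zariski dense in $G_L$, so $L$ is irreducible and $Y_L=G_L$. Finally, let
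$$\omega:=(dU_1/U_1-dX_1,\ldots,dU_n/U_n-dX_n)=d(\log\U-\X).$$

\begin{lemma}\label{le:generic}
A component $T$ of an exponential set $V$ has a generic point $\x$. The variety $Y_T$ is smooth at $\z=\gamma(\x)$. If $T$ has rank $r$, then the kernel of $\omega$ on the tangent space $\mathrm T_\z Y_T$ has dimension $n-r$, and near $\x$ the sets $V$ and $T$ coincide and form an analytic manifold of dimension $n-r$.
\end{lemma}

\begin{proof}
The set $T$ is a finite union of connected analytic manifolds \cite{DM}, one of which is Zariski dense in $T$. On that manifold each of the countably many functions $E(Q)$, $Q\notin I(T)$, has a nowhere dense zero set. Baire's theorem gives a generic point $\x$, and it lies on no other component. As $\z$ is generic in $Y_T$ over $\K$, it is a smooth point, and the rank of $\omega$ on $Y_T$ is constant near it. The kernel of $\omega$ on $\mathrm T_\z Y_T$ is isomorphic to the kernel of the Jacobian matrix of $E(I(T))$ at $\x$, where this matrix has its maximal rank $r$. Now apply the constant rank theorem to $\log\U-\X$ on the real points of $Y_T$.
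\end{proof}

By Schanuel's conjecture we mean its real case: $\td_\Q\Q(a_1,\ldots,a_q,e^{a_1},\ldots,e^{a_q})\ge q$ whenever $a_1,\ldots,a_q\in\R$ are linearly independent over $\Q$. For $q=1$ this is the Hermite--Lindemann theorem.

Ax's theorem \cite[Theorem~3]{Ax} concerns a field $F$ of characteristic zero with derivations $\partial_j$ and common field of constants $C$. If $a_1,\ldots,a_s\in F$ are linearly independent over $\Q$ modulo $C$, and $b_i\in F^*$ satisfy $\partial_jb_i=b_i\partial_ja_i$, then $\td_CF\ge s+\operatorname{rank}(\partial_ja_i)$.

\begin{theorem}\label{th:dim}
Let $T$ be irreducible of rank $r$, with generic point $\x$, and let $\z=\gamma(\x)$. Assume Schanuel's conjecture if $r>1$. Then
$$\dim Y_T=n-r+\dim L_T,\qquad \omega(\mathrm T_\z Y_T)=(L_T)_\C.$$
\end{theorem}

\begin{proof}
Put $m=n-r$ and $l=\dim L_T$. Since $Y_T\subset G_{L_T}$, the form $\omega$ maps $\mathrm T_\z Y_T$ into $(L_T)_\C$, with an $m$-dimensional kernel. It remains to show that $\dim Y_T\ge m+l$.

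Derivations of $F=\K(\z)$ correspond to vectors in $\mathrm T_\z Y_T\cap F^{2n}$. The kernel of $\omega$ thus gives derivations $\partial_1,\ldots,\partial_m$ with $\partial_je^{x_i}=e^{x_i}\partial_jx_i$ and $\operatorname{rank}(\partial_jx_i)=m$. Let $C$ be their field of constants. Choose a basis $a_1,\ldots,a_l\in\sum\Z x_i$ of $\sum\Q x_i$ such that $a_1,\ldots,a_q$ span the intersection with $C$. The matrix $(\partial_ja_i)_{i>q}$ has rank $m$, so $q\le l-m\le r$, and Ax's theorem gives $\td_CF\ge l-q+m$. The field $C$ contains $a_i$ and $e^{a_i}$ for $i\le q$, so $\td_\Q C\ge q$. Hence $\dim Y_T=\td_\Q F\ge m+l$.
\end{proof}

\section{Varieties of bounded complexity}

Here we cover an algebraic set in $\C^N$ by pieces on which prescribed generic conditions hold, keeping a B\'ezout-type bound on the degrees (Lemma~\ref{le:cover}).

\begin{definition}
The \emph{complexity} of an irreducible variety $W\subset\C^N$ is the least $D\ge1$ such that $W$ is an irreducible component of a set defined by equations of degree at most $D$.
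\end{definition}

For an algebraic set $\cU$ let $\chi_\cU(t)$ be the dimension of the space of restrictions to $\cU$ of polynomials of degree at most $t$. If $\cU$ has pure dimension $w$, then by \cite{Chardin}
\begin{equation}\label{eq:upper}
\chi_\cU(t)\le\deg\cU\binom{t+w}{w}.
\end{equation}
Part (i) of the next lemma is due to Chardin and Philippon \cite{CP}, and part (ii) comes from the same interpolation property. Both are proved in the Appendix.

\begin{lemma}\label{le:hilbert}
Let $s=N-w$.
\begin{enumerate}[(i)]
\item If $\cU$ is a union of $w$-dimensional irreducible components of a set defined by equations of degree at most $D$, then $\chi_\cU(t)\ge\deg\cU\binom{t-2sD+w}{w}$ for $t\ge2sD$.
\item If $W$ is irreducible, of dimension $w$ and complexity at most $D$, then there are polynomials $R_1,\ldots,R_s$ of degree $O(D)$ which vanish on $W$ and have independent differentials at a general point of $W$. They can be taken over any field of definition of $W$.
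\end{enumerate}
\end{lemma}

\begin{remark}\label{re:real}
In case (ii) there is a polynomial $g$ of degree $O(D)$, not identically zero on $W$, such that $W\setminus\{g=0\}$ is smooth, and has real points only if $W$ is defined over $\R$. Indeed, let $J$ be an $s\times s$ Jacobian minor of the $R_i$ which does not vanish on $W$. If some complex conjugate $\overline R_i$ does not vanish on $W$, take $g=J\overline R_i$. Otherwise take $g=J$. In this case all $R_i$ vanish on $W\cup\overline W$, so $J$ vanishes on $W\cap\overline W$ unless $W=\overline W$.
\end{remark}

Now let $k=\C$ or $k=\overline\Q$, and consider varieties and polynomials over $k$. Suppose that to each irreducible $W$ we have assigned a polynomial $g_W$, not identically zero on $W$, whose degree is at most a constant times the complexity of $W$. Put $W^\circ:=W\setminus\{g_W=0\}$.

\begin{lemma}\label{le:cover}
Let $Z$ be defined by equations of degree at most $D$, and let $\cU$ be a union of $w$-dimensional irreducible components of $Z$. There is a finite family $\cW$ of irreducible subvarieties of $Z$, of complexity $O(D)$, such that the sets $W^\circ$, $W\in\cW$, cover $\{\z\in\cU\mid\dim_\z Z=w\}$, and
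$$\sum_{W\in\cW}\deg W\cdot D^{\dim W}=O(\deg\cU\cdot D^w).$$
\end{lemma}

\begin{proof}
We use induction on $w$, the case $w=0$ being trivial. Components of $W\setminus W^\circ$ may have large complexity. To avoid them we compare Hilbert functions, as is usual in the polynomial method (cf.\ \cite{Walsh}).

Let $t=\Lambda D$, with $\Lambda$ a large constant, and $\cU_0=\cU$. Given $\cU_j$, let $\cB_j$ be the union of the sets $W\setminus W^\circ$ over the components $W$ of $\cU_j$. It is empty or of pure dimension $w-1$, and has degree $O(D\deg\cU_j)$. Let $\cU_{j+1}$ be the union of those $w$-dimensional components of $Z$ which are annihilated by every polynomial of degree at most $t$ vanishing on $\cB_j$. Then $\chi_{\cU_{j+1}}(t)\le\chi_{\cB_j}(t)$. By \eqref{eq:upper} and Lemma~\ref{le:hilbert}(i), we have $\deg\cU_{j+1}\le\frac12\deg\cU_j$ if $\Lambda$ is large enough. In particular, $\cU_j$ is eventually empty.

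Choose $Q_j$ of degree at most $t$ vanishing on $\cB_j$, but on no $w$-dimensional component of $Z$ outside $\cU_{j+1}$. Let $Z_j=Z\cap\{Q_j=0\}$, and let $\cB_j'$ be the union of the common components of $\cB_j$ and $Z_j$. Let $\cW$ consist of the components of all $\cU_j$ and of the families given by the inductive hypothesis for the pairs $(Z_j,\cB_j')$. The degree bound follows by summing a geometric series.

Let $\z\in\cU$ with $\dim_\z Z=w$, and take the last $j$ with $\z\in\cU_j$. Either $\z\in W^\circ$ for a component $W$ of $\cU_j$, or $\z\in\cB_j$. In the second case $\dim_\z Z_j=w-1$, because $\z\notin\cU_{j+1}$. Hence $\z\in\cB_j'$, and $\z$ is covered by induction.
\end{proof}

\section{Case of rational subspaces}

This section does not use Schanuel's conjecture. Call a variety \emph{split} if it has the form $A\times H_S$, where $S$ is a rational subspace and $A\subset S_\C$ is an irreducible variety.

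\begin{lemma}\label{le:split}
Let $W\subset\C^{2n}$ be irreducible, of complexity at most $D$, and not split. Then some polynomial of degree $O(D)$ vanishes on every $G_L\subset W$, but not on $W$.
\end{lemma}

\begin{proof}
We may assume that $W$ contains some $G_L$. Take $R_1,\ldots,R_s$ from Lemma~\ref{le:hilbert}(ii). The vector field $\xi=\sum X_iU_i\,\partial/\partial U_i$ is tangent to every $G_L$, so we are done if some $\xi R_i$ does not vanish on $W$.

Otherwise $W$ is invariant under the flow $(\x,\uu)\mapsto(\x,\uu e^{\tau\x})$ of $\xi$. Let $S'$ be the smallest rational subspace with $W\subset S'_\C\times\C^n$. For $(\x,\uu)\in W$ outside countably many proper subvarieties, $e^{\C\x}$ is Zariski dense in $H_{S'}$. Hence $H_{S'}$ lies in the identity component $H_S$ of the stabilizer of $W$ in $(\C^*)^n$. If $G_L\subset W$, then $L\subset S'\subset S$.

For $(\x,\uu)\in W$ the polynomials $R_i(\x,u_1U_1,\ldots,u_nU_n)\in\C[\U]$ vanish on $H_S$, hence on every $G_L\subset W$. Suppose they all vanish on $W$, and let $W'$ be the projection of $W$ to $(\C^*)^n$. It contains the identity. The union of the translates of $W$ by $W'$ is irreducible, contains $W$, and is annihilated by the $R_i$. So it equals $W$. Then $W'\subset H_S$ and $W$ is split, a contradiction.
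\end{proof}

The \emph{height} $\hgt S$ of a rational subspace is the covolume of $S\cap\Z^n$, which equals that of $S^\perp\cap\Z^n$. Each non-zero maximal minor of a basis of $S\cap\Z^n$ is, up to sign, the degree of a coordinate projection of $H_S$. Therefore $\hgt S=O(\deg H_S)$. By Schmidt's theorem \cite{Schmidt}, there are $O(h^n)$ rational subspaces of height at most $h$.

\begin{proposition}\label{pr:upper}
The set $V$ has $O(d^{2rn/(n+1)})$ components which are rational subspaces of codimension $r$.
\end{proposition}

\begin{proof}
Let $m=n-r$. Apply Lemma~\ref{le:cover} to the complex hypersurface $Z=\cU=\{P=0\}$. For $g_W$ take the polynomial of Remark~\ref{re:real}, multiplied by that of Lemma~\ref{le:split} when $W$ is not split.

Let an $m$-dimensional rational subspace $L$ be a component of $V$. Some $W^\circ$, $W\in\cW$, contains a dense subset of $G_L$, and this $W=A\times H_S$ is split. For a general $\x\in L$ we have $\gamma(\x)\in W^\circ$, so $A$ is defined over $\R$ and smooth at $\x$. The real points of $A$ lie in $V$, and $V=L$ near $\x$. Hence $A=L_\C$. Write $S=S(L)$, and consider those $L$ for which $\dim S(L)$ has a given value $l\ge m$. Lemma~\ref{le:cover} gives
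$$\sum_L\hgt S(L)=O(d^{2n-m-l}).$$

For a fixed $S$, the subspaces $L$ with $S(L)=S$ lie in the real algebraic set $\{\x\in S\mid P(\x,\cdot)=0\text{ on }H_S\}\subset V$, which is defined by equations of degree at most $d$. They give distinct isolated points in its section by a general affine subspace of codimension $m$ in $S$. By the Thom--Milnor bound \cite[Section~11.5]{BCR} there are $O(d^{l-m})$ of them.

Treating $\hgt S(L)\le h$ and $\hgt S(L)>h$ separately, we find $O(d^{l-m}h^n+d^{2n-m-l}/h)$ subspaces $L$. For $h=d^{2(n-l)/(n+1)}$ both terms have the exponent
$$(l-m)+\frac{2n}{n+1}(n-l)\le\frac{2n}{n+1}(n-m).\qedhere$$
\end{proof}

The next lemma lets us arrange that $\ZZ(P)$ is irreducible in lower bounds. It also applies to Example~\ref{ex:many}, where the varieties $Y_T$ are lines.

\begin{lemma}\label{le:realize}
Let $n\ge2$, and let $Z\subset\C^{2n}$ be defined by equations over $\Q$ of degree at most $t$. Let $T_1,\ldots,T_\nu$ be irreducible exponential sets such that each $Y_{T_i}$ is a component of $Z$ of codimension at least 2. Then there is $P\in\Q[\X,\U]$ of degree at most $2t+1$ such that $\ZZ(P)$ is irreducible and all $T_i$ are components of $\ZZ(E(P))$.
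\end{lemma}

\begin{proof}
Divide the equations by their greatest common divisor. The $Y_{T_i}$ remain components of the zero set of the resulting polynomials $Q_j$. Put
$$P=\sum_j(\lambda_{j0}+\lambda_{j1}U_1+\lambda_{j2}U_2)Q_j^2$$
with positive rational $\lambda_{ji}$. Then $\ZZ(E(P))$ is the common zero set of the $E(Q_j)$, so the $T_i$ are among its components. This linear system has no fixed component, and its image has dimension at least 2. By Bertini's theorem a general member is absolutely irreducible. It changes sign on $\R^{2n}$ when the $\lambda_{j1}$ are large, and then $\ZZ(P)$ is irreducible \cite[Theorem~4.5.1]{BCR}.
\end{proof}

\begin{proposition}\label{pr:lower}
For $1\le r<n$ the order $d^{2rn/(n+1)}$ in Proposition~\ref{pr:upper} is attained by polynomials over $\Q$ with irreducible $\ZZ(P)$.
\end{proposition}

\begin{proof}
Below, $c$ denotes positive constants depending on $n$. Let $h$ be a large integer, $m=n-r$ and $D=\lceil h^{(n+1)/2}\rceil$. Consider tuples of integer vectors $a_i\in4nh\,\mathbf e_i+[0,h)^n$, $1\le i\le r$, where $\mathbf e_i$ are the standard basis vectors. As $h\to\infty$, the proportion of tuples which extend to a basis of $\Z^n$ tends to $\prod_{j=n-r+1}^n\zeta(j)^{-1}>0$ \cite[Theorem~1]{EW}. Let $\cF$ be the family of subspaces $L=\bigcap a_i^\perp$ defined by such tuples.

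Non-zero vectors of $L^\perp\cap\Z^n=\sum\Z a_i$ have length at least $3nh$. So this lattice has only one point in each box, and $L$ determines the tuple. Thus $|\cF|\ge ch^{nr}$. By B\'ezout's theorem, $\deg G_L=O(h^r)$.

\smallskip
{\bf Claim:}\quad A split variety $W=A\times H_S$ contains $O(\deg W\cdot D^{\dim W-2m}h^{-r})$ of the varieties $G_L$, $L\in\cF$.
\smallskip

Suppose it contains one, and let $a=\dim A$, $l=\dim S$, so that $m\le a\le l$. If $a>m$, then every $L\in\cF$ inside $A$ lies in a proper section of $A$ by one of the at most $rh^n$ hyperplanes $a_i^\perp$. By induction on $a$, the variety $A$ contains $O(\deg A\cdot h^{n(a-m)})$ members of $\cF$. On the other hand, $S^\perp\cap\Z^n\subset L^\perp$ has no non-zero vector shorter than $h$, so $\hgt S\ge ch^{n-l}$ by Minkowski's theorem. Therefore
$$\deg W\cdot D^{a+l-2m}h^{-r}\ge c\deg A\cdot(D/h)^{l-a}(D^2/h)^{a-m}\ge c\deg A\cdot h^{n(a-m)},$$
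which proves the claim.

Let $t_i=\Lambda^iD$ for $0\le i\le2n$, where $\Lambda\ge8n$ is an integer. Let $Z_i$ be the zero set of all polynomials of degree at most $t_i$ vanishing on $\bigcup_{L\in\cF}G_L$. These sets are defined over $\Q$ and decrease with $i$. Suppose $G_L$ is not a component of $Z_{2n}$. Then the largest dimension of a component of $Z_i$ containing $G_L$ takes the same value $w>2m$ for two consecutive indices $i$, $i+1$. So $G_L$ lies in the union $\cU$ of the common $w$-dimensional components of $Z_i$ and $Z_{i+1}$, and $\dim_\z Z_i=w$ at a general point $\z\in G_L$.

Fix $i$ and $w$. Since $\cU\subset Z_{i+1}$, we have $\chi_\cU(t_{i+1})\le\sum_{L\in\cF}\chi_{G_L}(t_{i+1})$. Lemma~\ref{le:hilbert}(i), applied to $Z_i$, and \eqref{eq:upper} give
$$\deg\cU=O(|\cF|\,h^r\,t_{i+1}^{2m-w}).$$
Apply Lemma~\ref{le:cover} to $(Z_i,\cU)$, with $g_W$ from Lemma~\ref{le:split}, and $g_W=1$ for split $W$. Each $G_L$ with these values of $i$ and $w$ lies in a split member of $\cW$. By the claim, the number of such $L$ is
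$$O(\deg\cU\cdot t_i^{w-2m}h^{-r})=O(|\cF|/\Lambda),$$
with a constant independent of $\Lambda$. So for a large constant $\Lambda$ at least half of the $G_L$ are components of $Z_{2n}$. Lemma~\ref{le:realize} gives a polynomial of degree $O(h^{(n+1)/2})$ with at least $ch^{nr}$ components from $\cF$.
\end{proof}

\section{Khovanskii's bound in a quotient}\label{sec:quot}

Let $W\subset\C^N$ be an irreducible variety over $\R_{alg}$, of dimension $w$ and complexity at most $D$. Call a rational function on $W$ \emph{moderate} if it is a quotient of polynomials of degree $O(D)$. On $W\times\C^\kappa$, where $\kappa\le N$, we also require degree $O(1)$ in the coordinates $t_1,\ldots,t_\kappa$ of $\C^\kappa$. Each construction below takes $O(1)$ steps, so the implied constants stay bounded.

Fix $O(1)$ moderate functions $h_i$ on $W$, defined over $\R_{alg}$. Let $B$ be the normalization of the closure of the image of the map $(h_i)$, let $b=\dim B$, and let $\pi:W\dashrightarrow B$ be the induced map. General rational linear combinations of the $h_i$ define a finite map $\y:B\to\C^b$. Let $B^\circ\subset B$ be the open set where $\y$ is a local isomorphism.

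Take $R_1,\ldots,R_{N-w}$ from Lemma~\ref{le:hilbert}(ii), and choose $w-b$ coordinates $\z'$ such that the Jacobian determinant of
$$\Theta:=(R_1,\ldots,R_{N-w},\y\circ\pi,\z'):\C^N\dashrightarrow\C^N$$
does not vanish on $W$. Let $g$ be a polynomial of degree $O(D)$, not vanishing on $W$, which is divisible by the numerator of this determinant and by the denominators of the $h_i$. Put $W^\circ=W\setminus\{g=0\}$.

Then $W^\circ$ is smooth, and $\y\circ\pi$ is a submersion on it. So $\y$ has a local section through every point of $\pi(W^\circ)$. As $B$ is normal, it follows that $\pi$ is a submersion $W^\circ\to B^\circ$. Let $\delta$ be the degree of its general fibre. Every fibre has degree at most $\delta$, because transverse intersections with an affine subspace persist in nearby fibres.

A rational function on $B\times\C^\kappa$ is called moderate if its pull-back is. The fields $\partial/\partial y_i$ lift through $\Theta$ to fields on $W$ with moderate coefficients. Hence partial derivatives of moderate functions with respect to $y_i$ and $t_i$ are moderate. The variety $B$ itself need not have complexity $O(D)$. The following statement, proved in the Appendix, makes up for this.

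\begin{proposition}\label{pr:proper}
There is a moderate function, regular on $B^\circ$, whose restriction to $B^\circ(\R)$ is non-negative and proper.
\end{proposition}

\begin{lemma}\label{le:khov}
Let $\Omega$ be a union of connected components of $B^\circ(\R)\times\R^\kappa$, and let $\psi:\Omega\to\R^q$ be an analytic map whose first partial derivatives are moderate. Then the manifold $\{\psi=0,\ \operatorname{rank}d\psi=q\}$ has $O(\deg W\cdot D^b/\delta)$ connected components. If one of the $\psi_i$ pulls back to a polynomial of degree one on $\C^N$, then $D^b$ can be replaced by $D^{b-1}$.
\end{lemma}

\begin{proof}
We follow Khovanskii's method \cite{few}. Suppose there are at least $\nu$ connected components. Adding $\sum t_i^2$ to the function of Proposition~\ref{pr:proper}, we get a moderate proper function $\rho\ge0$ on $\Omega$. For any moderate analytic function $J$ on $\Omega$, the function $\rho'=\rho+J^{-2}$ is moderate and proper on $\Omega'=\{J\ne0\}$. It takes all large values on any connected non-compact closed subset of $\Omega'$. After each of the following steps we replace $(\Omega,\rho)$ by $(\Omega',\rho')$.

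Suppose $q<b+\kappa$. Complete $\psi$ by general linear forms in the $y_i$ and $t_i$ to a map with Jacobian $J$ not identically zero on any of the $\nu$ components. Inside each of them choose a connected component of $\{\psi=0\}\cap\Omega'$. It is non-compact, since a linear form has no critical point on it. Let $a$ be a large regular value of $\rho'$ on all these $\nu$ manifolds, and append $\rho'-a$ to $\psi$. There are still at least $\nu$ components. Repeating this, we reach $q=b+\kappa$ and $\nu$ non-degenerate solutions.

Now let $J$ be the Jacobian of $\psi$, and suppose that $\psi_1$, say, is not moderate. It is strictly monotone on each connected component of the curve $\{\psi_2=\cdots=\psi_q=0\}\cap\Omega'$. So these components are non-compact, and each contains at most one solution. Replacing $\psi_1$ by $\rho'-a$, with $a$ a large regular value, we keep at least $\nu$ non-degenerate solutions. Repeating this, we make all $\psi_i$ moderate.

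After adding small general constants to the $\psi_i$, we may assume that the solutions avoid any given proper subvariety of $B\times\C^\kappa$. A general affine subspace $\Pi\subset\C^N$ of codimension $w-b$ then meets the fibre over each solution transversally in $\delta$ points, at which no denominator vanishes. We obtain $\delta\nu$ isolated solutions of $b+\kappa$ polynomial equations on $(W\cap\Pi)\times\C^\kappa$. The substitution $t_i=\tau_i^D+c_i$, with general $c_i$, multiplies their number by $D^\kappa$ and leaves equations of degree $O(D)$. By B\'ezout's inequality, $\delta\nu D^\kappa=O(\deg W\cdot D^{b+\kappa})$. An equation of degree one is never replaced, and it saves one factor $D$.
\end{proof}

\section{Proof of the main theorem}

\begin{lemma}\label{le:exceptions}
Assume Schanuel's conjecture if $r>1$. At most $d^r$ components $T$ of $V$ of rank $r$ have $L_T=\R^n$.
\end{lemma}

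\begin{proof}
By Theorem~\ref{th:dim}, $\dim Y_T=2n-r$ for these components. If $r=1$, they correspond to distinct irreducible factors of $P$.

Let $r\ge2$, and suppose there is at least one such $T$. Choose a generic point $\x_T$ in each. Choose rational vectors $a_1,\ldots,a_r$ spanning a complement to the tangent space of $V$ at every $\x_T$. With $f=E(P)$, the origin is an isolated zero of the function $f(\x_T+\sum s_ja_j)$ on $\R^r$. As $r\ge2$, it is a strict local extremum. So this function minus $\sum\lambda_js_j$ has a critical point which tends to the origin as $\lambda\to0$ in $\R^r$.

Let $Q=(Q_1,\ldots,Q_r)$, where $E(Q_j)$ is the derivative of $f$ along $a_j$. Then $\deg Q_j\le d$, and the fibres $Q^{-1}(\lambda)$ accumulate at every $\gamma(\x_T)$. Let $\lambda\to0$ along a general rational line. The complex fibres have dimension $2n-r$ and degree at most $d^r$. The same holds for their limit, which is defined over $\K$. The limit contains each $\gamma(\x_T)$, hence each $Y_T$, so $\sum\deg Y_T\le d^r$.
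\end{proof}

\begin{lemma}\label{le:stratum}
Assume Schanuel's conjecture. For every irreducible $W\subset\C^{2n}$ over $\overline\Q$, of dimension $w$ and complexity at most $D$, there is a polynomial $g_W$ over $\overline\Q$ of degree $O(D)$, not vanishing on $W$, with the following property. If $P$ vanishes on $W$, then the number of components $T\neq\{0\}$ of $V$ of rank $n-m$ having a generic point $\x$ with $\gamma(\x)\in W^\circ$ is $O(\deg W\cdot D^{w-m-1})$.
\end{lemma}

\begin{proof}
By Remark~\ref{re:real} we may assume that $W$ is defined over $\R_{alg}$. We may also assume that neither $\X$ nor $U_1\cdots U_n$ vanishes on $W$. We construct a foliation of $W$ tangent to all the varieties $Y_T$, and then count its leaves.

\smallskip
\emph{The foliation.} Remove a hypersurface of degree $O(D)$ so that $W$ is smooth with a moderate tangent frame, $\X\ne0$, $U_1\cdots U_n\ne0$, and $\omega$ has constant rank. Let $M_0$ be the line subbundle of the trivial bundle $\C^n$ spanned by $\X$. Given $M_i$, let $\cD_i=\omega^{-1}(M_i)\subset\mathrm TW$, and let $M_{i+1}$ be spanned by $M_i$ and the derivatives of its sections along $\cD_i$. At each step we remove the zeros of suitable minors, so that these are vector bundles with moderate frames. The sequence stabilizes at $M=M_n$ and $\cD=\cD_n$. Thus derivatives of sections of $M$ along $\cD$ lie in $M$. Since $\omega$ is closed, $\omega([\xi,\eta])=\xi\omega(\eta)-\eta\omega(\xi)$, and so $\cD$ is integrable.

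Let $\kappa\ge1$ be the rank of $M$. After renumbering coordinates and removing one more hypersurface, $M$ has a moderate frame $\vv=(\vv_1,\ldots,\vv_\kappa)$ whose first $\kappa$ coordinates form the identity matrix. A derivative of $\vv_i$ along $\cD$ lies in $M$ and has its first $\kappa$ coordinates zero. Hence $\vv$ is constant on the leaves. Since $\X$ is a section of $M$, the form $d\log\U=\omega+d\X$ maps $\cD$ into $M$.

Apply Section~\ref{sec:quot} to the functions $U_j$, $U_j^{-1}$ and the entries $v_{ij}$ of $\vv$. Take for $g_W$ a polynomial $g$ as in that section which also vanishes on the hypersurfaces removed above.

\smallskip
\emph{The leaf through a generic point.} Let $T$ and $\x$ be as in the statement, and put $\z=\gamma(\x)$, $L=(L_T)_\C$. Near $\z$ the variety $Y_T$ coincides with the smallest $\overline\Q$-variety containing $\z$, so it lies in $W$. By the constant rank theorem, the real points of $W$ with $\log\U=\X$ form near $\z$ a manifold of dimension $\dim\ker(\omega|_{\mathrm T_\z W})$. This manifold lies in $\gamma(V)$. By Lemma~\ref{le:generic}, the kernels of $\omega$ on $\mathrm TW$ and on $\mathrm TY_T$ therefore both have dimension $m$. Theorem~\ref{th:dim} now shows that, on $Y_T$ near $\z$,
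$$\omega(\mathrm TY_T)=L,\qquad \mathrm TY_T=\omega^{-1}(L)\cap\mathrm TW.$$
Along $Y_T$ we have $M_0\subset L$. If $M_i\subset L$ along $Y_T$, then $\cD_i$ is tangent to $Y_T$, and so $M_{i+1}\subset L$. Hence the local leaf $\Sigma$ of $\cD$ through $\z$ lies in $Y_T$ and has dimension $m+\kappa$.

On $\Sigma$ we have $\log\U\in M$. That is, the functions
$$\Phi_j=\log U_j-\sum_{i\le\kappa}v_{ij}\log U_i,\qquad j>\kappa,$$
vanish on $\Sigma$. They do not change if $\log\U$ is replaced by $\log\U-\X$, which vanishes at $\z$. So the kernel of $d\Phi$ at $\z$ is the fibre of $\cD$, and $\Sigma=\{\Phi=0\}$ near $\z$. The $\Phi_j$ come from $B^\circ$. Therefore $\Sigma$ is locally the preimage of a submanifold $\Sigma'\subset B^\circ$ of dimension $m+\kappa-(w-b)$. The map $(\U,\vv)$ is an immersion on $B^\circ$, and $\vv$ is constant on $\Sigma'$. So $\log\U$ immerses $\Sigma'$ into the $\kappa$-dimensional fibre of $M$ at $\z$. In particular,
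$$b\le w-m.$$

Let $Z$ be the Zariski closure of $\Sigma'$ in $B^\circ$. We claim that at most $\delta$ components $T$ lead to the same $Z$. The Zariski closure $Z'$ of $\Sigma$ in $W^\circ$ dominates $Z$. By semicontinuity its fibres have dimension $w-b$, so $Z'$ is an irreducible component of $\pi^{-1}(Z)$. There are at most $\delta$ such components, since each contributes to the fibre over a general point of $Z$. Finally, $\z\in Z'\subset Y_T$, and $\x$ lies on only one component of $V$, so $Z'$ determines $T$.

It remains to show that there are $O(\deg W\cdot D^{w-m-1}/\delta)$ possibilities for $Z$.

\smallskip
\emph{Counting the leaves.} On $\Omega=\{U_1>0,\ldots,U_n>0\}\subset B^\circ(\R)\times\R^\kappa$ consider the map
$$\psi=\log\U-\sum_{i\le\kappa}t_i\vv_i,$$
whose partial derivatives are moderate. Near $p=(\pi(\z),x_1,\ldots,x_\kappa)$ its zero set is a graph over the real part of $\Sigma'$, with tangent space $\ker d\psi(p)$. So it is locally defined by a subfamily $\psi_I$, $I\subset\{1,\ldots,n\}$, with independent differentials. Consider the connected component of $p$ in the manifold $\{\psi_I=0,\ \operatorname{rank}d\psi_I=|I|\}$. By analytic continuation, $Z$ is the Zariski closure of its projection to $B^\circ$. If $b<w-m$, then Lemma~\ref{le:khov} finishes the proof.

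Let $b=w-m$. Then $d\log\U:\cD\to M$ is surjective at $\z$, hence at a general point of $W$. As $d\vv=0$ on $\cD$, the field $\sum_jv_{1j}U_j\,\partial/\partial U_j$ is tangent to the image of $W$ under $(\U,\vv)$. Its flow $(\uu,\vv)\mapsto(\uu e^{\tau\vv_1},\vv)$ preserves the closure of this image, and so lifts to the normalization $B$. Extend the flow by $t_1\mapsto t_1+\tau$. For real $\tau$ it preserves real points and the map $\psi$, and it multiplies $U_1$ by $e^\tau$.

The orbit of $p$ stays in $\Omega$ except for a discrete set of $\tau$. So there is one value $a>0$ such that, for each of the finitely many $T$, the point $p'$ of the orbit with $U_1=a$ lies in $\Omega$. The functions $\psi_I$ and $U_1-a$ vanish at $p'$ and have independent differentials there. Let $C$ be the connected component of $p'$ in the manifold of all such points. The flow defines an analytic map $\R\times C\to B$, which takes some open subset onto a neighbourhood of $\pi(\z)$ in the real part of $\Sigma'$. Hence $C$ determines $Z$. By the second assertion of Lemma~\ref{le:khov}, there are $O(\deg W\cdot D^{b-1}/\delta)$ possibilities for $C$.
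\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion of (i) is Lemma~\ref{le:exceptions}. Let $\ZZ(P)$ be irreducible of dimension at most $2n-r$, and let $T$ be a component of rank $r$ with $L_T=\R^n$. The prime ideal $I(T)$ has dimension $2n-r$ and contains the prime ideal of $\ZZ(P)$. So the two ideals coincide, and $T=V$.

Part (ii) is Proposition~\ref{pr:upper}.

For (iii), apply Lemma~\ref{le:cover} to $Z=\cU=\{P=0\}$ over $\overline\Q$, with the polynomials $g_W$ of Lemma~\ref{le:stratum}. With $m=n-r$, the number of components of rank $r$ is at most
$$1+\sum_{W\in\cW}O(\deg W\cdot d^{\dim W-m-1})=O(d^{2n-m-1})=O(d^{n+r-1}).$$

The lower bounds are Example~\ref{ex:primes}, Proposition~\ref{pr:lower} and Example~\ref{ex:many}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
Let $T$ be a component of dimension $n-1$, and let $T_0$ be the Zariski closure of a connected $(n-1)$-dimensional analytic manifold in $T$. As in Lemma~\ref{le:generic}, $T_0$ is irreducible and has a generic point on this manifold, so its rank is 1. By Theorem~\ref{th:dim}, either $T_0$ is a rational hyperplane and $\dim Y_{T_0}=2n-2$, or $\dim Y_{T_0}=2n-1$. So either $T=T_0$ is a rational hyperplane, or $\dim Y_T=2n-1$. In the latter case $I(T)$ is the ideal of $\ZZ(P)$, and $T=V$. The count and its sharpness are Propositions~\ref{pr:upper} and~\ref{pr:lower}.
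\end{proof}

\section{Open questions}

1.\quad Theorem~\ref{thm:main} gives the exact order of the maximal number of all components of rank $r$ when $r=1$ and when $r=n$. For $1<r<n$ we have not determined it. Cylinders over Example~\ref{ex:many}, together with Proposition~\ref{pr:lower}, show that the exponent is at least $\max\{2r-1,\,2rn/(n+1)\}$, while our upper bound is $n+r-1$. Is the lower bound the truth?
\medskip

2.\quad We have made no attempt to control the dependence on $n$. Is the number of all components at most $(cd)^{2n-1}$ with an absolute constant $c$?

\section{Appendix}

Here we prove Lemma~\ref{le:hilbert} and Proposition~\ref{pr:proper}. Both proofs use the Bezoutian, as in \cite{SS}. For polynomials $F_1,\ldots,F_s$ in $\zeta=(\zeta_1,\ldots,\zeta_s)$, write
$$F_i(\zeta)-F_i(\zeta')=\sum_jc_{ij}(\zeta,\zeta')(\zeta_j-\zeta_j')$$
with $\deg c_{ij}<\deg F_i$, and put $\Delta=\det(c_{ij})$. By Cramer's rule, $(\zeta_j-\zeta_j')\Delta$ lies in the ideal generated by the $F_i(\zeta)$ and $F_i(\zeta')$. Also, $\Delta(\zeta,\zeta)$ is the Jacobian of the $F_i$.

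\begin{proof}[Proof of Lemma~\ref{le:hilbert}]
In case (ii) put $\cU=W$. Take general combinations $F_1,\ldots,F_s$ of the given equations, so that $\cU$ consists of components of their zero set. Take general linear coordinates $(\eta,\zeta)\in\C^w\times\C^s$. Over the algebraic closure $k$ of $\C(\eta)$, the set $\cU$ becomes a set of $\deg\cU$ isolated zeros $p$ of $F_1^2,\ldots,F_s^2$ in $k^s$. Let $\mathcal A$ be the product of the local algebras of this system at these points, and let $\Delta$ be its Bezoutian.

In $\mathcal A\otimes\mathcal A$ we have $(a\otimes1)\Delta=(1\otimes a)\Delta$ for all $a$. So the elements $(\mathrm{id}\otimes\lambda)\Delta$, where $\lambda$ runs over the linear forms on $\mathcal A$, form an ideal. It lies in no maximal ideal $\mathfrak m_p$, because $\Delta(p,\cdot)$ generates the socle of the local algebra at $p$ \cite[Section~2.3]{BH} and is therefore non-zero. Thus the monomials in $\zeta$ of degree at most $2sD$ span $\mathcal A$. They also span its quotients $\prod_pk[\zeta]/\mathfrak m_p$ and $\prod_pk[\zeta]/\mathfrak m_p^2$, of dimensions $\deg\cU$ and $(s+1)\deg\cU$.

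Choose bases among these monomials and multiply them by the monomials in $\eta$ of degree at most $t-2sD$. The first quotient gives (i). The second shows that the linear map
$$Q\mapsto(Q,\partial Q/\partial\zeta_1,\ldots,\partial Q/\partial\zeta_s)|_W$$
on polynomials of degree at most $t$ has rank at least $(s+1)\deg W\binom{t-2sD+w}{w}$.

Suppose that the $\zeta$-gradients of the polynomials of degree at most $t$ vanishing on $W$ span a space of dimension less than $s$ over $\C(W)$. Then one of the derivatives can be omitted without changing the kernel of this map. By \eqref{eq:upper}, its rank is at most $s\deg W\binom{t+w}{w}$. This is impossible when $t$ is a large constant multiple of $D$. Finally, the space of polynomials of degree at most $t$ vanishing on $W$ has a basis over any field of definition of $W$. This proves (ii).
\end{proof}

The proof of Proposition~\ref{pr:proper} uses a Bergman kernel, in the manner of Demailly's approximation theorem \cite{Demailly}. It relies on two known results.
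\begin{enumerate}[(a)]
\item The \'etale locus of a finite surjective map from a normal variety to $\C^b$ is affine \cite[Tag~0ECD]{Stacks}.
\item Let $\mathcal X$ be a Stein manifold, $\y:\mathcal X\to\C^b$ a local biholomorphism, $\mu$ the pull-back of Lebesgue measure, and $\varphi$ a smooth plurisubharmonic function. For every $p\in\mathcal X$ there is a holomorphic function $f$ with $f(p)=1$ and
$$\int_{\mathcal X}|f|^2e^{-\varphi}(1+|\y-\y(p)|^2)^{-b-1}d\mu\le c_b\,e^{-\varphi(p)},$$
where $c_b$ depends only on $b$. This is a case of Ohsawa's form \cite{Ohsawa} of the Ohsawa--Takegoshi extension theorem.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{pr:proper}]
We may assume $b>0$. In this proof $c$ denotes positive constants which may depend on all the data. Only the exponents have to be uniform. Put
$$\lambda(\z)=(1+|\z|)^{D+\deg g}/|g(\z)|.$$
By (a), $B^\circ$ has a closed embedding $\iota$ in an affine space. The function $\varphi=\varepsilon\log(1+|\iota|^2)$ is plurisubharmonic and proper. As $\iota\circ\pi$ is regular on $W^\circ$, we can choose $\varepsilon>0$ so small that $e^{\varphi\circ\pi}\le c\lambda$. Let $\mathcal H$ be the Hilbert space of holomorphic functions on $B^\circ$ with
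$$\|f\|^2=\int|f|^2e^{-\varphi}(1+|\y|^2)^{-b-1}d\mu<\infty.$$

We first show that the elements of $\mathcal H$ are moderate. The entries of $\Theta$, of its first two derivatives, and of the inverse of its Jacobian matrix are polynomials of degree $O(D)$ divided by $g^{O(1)}$. So they are bounded by $c\lambda^{O(1)}$. On a ball of radius $c/\lambda(\z)$ about $\z\in W^\circ$, the function $\lambda$ varies by a bounded factor. By the quantitative inverse function theorem, $\y\circ\pi:W^\circ\to\C^b$ has a section through $\z$, with values in this ball, over a ball of radius $c\lambda(\z)^{-O(1)}$. Its composition with $\pi$ embeds the latter ball in $B^\circ$. The mean value inequality on it gives
$$|f(\pi(\z))|\le c\|f\|\lambda(\z)^a\qquad(f\in\mathcal H),$$
with an integer $a=O(1)$. Thus $\tilde f=g^a\cdot(f\circ\pi)$ is bounded by $c(1+|\z|)^{O(D)}$ on $W^\circ$.

Take general linear coordinates $(\eta,\zeta)$ as above, so that $|\zeta|\le c(1+|\eta|)$ on $W$. Let $\Delta$ and $J$ be the Bezoutian and the Jacobian of $R_1,\ldots,R_{N-w}$ with respect to $\zeta$. For general $\eta$ put
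$$Q(\eta,\zeta)=\sum_{\zeta':\,(\eta,\zeta')\in W}\tilde f(\eta,\zeta')\,\Delta(\eta;\zeta,\zeta').$$
This is a polynomial in $\zeta$ of degree $O(D)$. Its coefficients are holomorphic in $\eta$ outside a hypersurface and bounded by $c(1+|\eta|)^{O(D)}$. By the theorems of Riemann and Liouville, $Q$ is a polynomial of degree $O(D)$. On $W$ only the term $\zeta'=\zeta$ survives, so $f\circ\pi=Q/(Jg^a)$. This rational function is constant on the fibres of $\pi$, so $f$ is rational on $B$. Hence $\mathcal H$ is finite-dimensional and consists of moderate functions with a common denominator.

Let $(f_j)$ be an orthonormal basis of $\mathcal H$, and put $f_j^*(p)=\overline{f_j(\bar p)}$. The function
$$\rho=\Big(1+\sum_iy_i^2\Big)^{b+1}\sum_jf_jf_j^*$$
is moderate and regular on $B^\circ$. For $p\in B^\circ$ we have $1+|\y-\y(p)|^2\le2(1+|\y|^2)(1+|\y(p)|^2)$. So (b) provides $f\in\mathcal H$ with $f(p)=1$ and $\|f\|^2\le c\,e^{-\varphi(p)}(1+|\y(p)|^2)^{b+1}$. Since $\sum_j|f_j(p)|^2\ge\|f\|^{-2}$, we get $\rho\ge c\,e^{\varphi}$ on $B^\circ(\R)$. Therefore $\rho$ is positive and proper there.
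\end{proof}

\end{document}
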